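\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\TWD}{\mathrm{TW}_{\mathrm{DH}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mer}{\mathrm{Mer}}

\title[Compact curves and Deligne--Hitchin twistor spaces]
{Compact curves and the non-algebraicity of Deligne--Hitchin twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
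We give a short proof of Huang's theorem that the Deligne--Hitchin twistor
spaces of a curve of positive genus, and their stable loci in genus at least
two, are not analytifications of schemes locally of finite type. A compact
curve in the Higgs fiber is homologous to the negative of its conjugate in the
opposite fiber, and this forces meromorphic functions to be constant on a
general such curve. The argument applies to every hyperk\"ahler manifold in
which compact curves cover a nonempty open set. It also excludes embeddings
into quasi-separated algebraic spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Hitchin discovered two structures on the moduli space of stable Higgs bundles
over a curve: a hyperk\"ahler metric \cite{Hit87a}, and a fibration whose
general fibers are abelian varieties \cite{Hit87b}. Deligne and Simpson
recovered the twistor space of the metric by gluing two moduli spaces of
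$\lambda$-flat bundles along the Riemann--Hilbert correspondence
\cite[Section~4]{Sim97}. Their construction includes the strictly polystable
points, and its result is the \emph{Deligne--Hitchin twistor space}. The gluing
is transcendental, so this space has no evident algebraic structure
\cite{BGHL09,BH17}. Huang \cite{Hua26} recently showed that it has no algebraic
structure at all. The purpose of this paper is to give a simpler proof.

Fix a smooth connected complex projective curve $X$ of genus $g$. The group $G$
will be either $\GL(n,\C)$, $n\geq1$, or $\SL(n,\C)$, $n\geq2$. We write
$\TWD(X,G)$ for the Deligne--Hitchin twistor space and $\TWD(X,G)^s$ for the
open subset of stable points.

\begin{thm}[{Huang \cite[Theorem~1.1]{Hua26}}]\label{thm:main}
Let $T=\TWD(X,G)$ with $g\geq1$, or $T=\TWD(X,G)^s$ with $g\geq2$. Then $T$ is
not biholomorphic to $Y^{\an}$ for any complex scheme $Y$ locally of finite
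type.
\end{thm}

The scheme need not be reduced, separated or quasi-compact. As in \cite{Hua26},
the proof gives more: $T$ has no holomorphic map with finite fibers to
$Y^{\an}$, hence no embedding, and $Y$ may also be a quasi-separated algebraic
space.

We deduce this from a general statement about a hyperk\"ahler manifold
$(M,I,J,K)$, which need not be compact or complete. A \emph{compact curve} in
$M$ will mean a nonconstant holomorphic map $u:C\to(M,I)$ from a compact
connected Riemann surface.

\begin{thm}\label{thm:obstruction}
Let $M$ be a hyperk\"ahler manifold with twistor space $\TW(M)$. Suppose that
every point of some nonempty open set $M^\circ\subset M$ lies on a compact
curve. Let $Y$ be
\begin{enumerate}
\item[(a)] a complex scheme locally of finite type, or
\item[(b)] a quasi-separated complex algebraic space locally of finite type
which has an analytification.
\end{enumerate}
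Then every holomorphic map $F:\TW(M)\to Y^{\an}$ has an infinite fiber.
\end{thm}

The idea is as follows. A compact curve in $M$ appears twice in $\TW(M)$: over
$0$, and with the opposite orientation over $\infty$. The sum of the two copies
is homologous to zero, so an effective divisor containing neither copy meets
neither. Applied to polar divisors, this shows that the affine coordinates of
$F$ are constant along a general curve. Section~\ref{sec:curves} carries this
out and proves case (a). In Section~\ref{sec:moduli} we take the curves inside
the Hitchin fibers and obtain Theorem~\ref{thm:main}.
Section~\ref{sec:spaces} proves case (b), which is needed only for the
extension to algebraic spaces.

Huang's proof first computes the meromorphic function field in rank one, from a
lattice model, a meromorphic extension theorem and Chow's theorem. To reach the
stable locus in higher rank, it pushes forward line bundles from a cyclic cover
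of $X$. This requires a codimension estimate for the fixed loci of the deck
group, a stability criterion for direct images, and a correction of the
determinant. None of these steps occurs below. We use instead the two classical
structures mentioned at the outset, stated as (A) and (B) in
Section~\ref{sec:moduli}, and treat the stable loci of all ranks at once. We
keep from \cite{Hua26} the strategy of pulling back rational functions, and a
direct sum map which we need only in genus one. The other results of
\cite{Hua26}, on the rank one function field and on definable structures, are
not reproved here.

The cancellation between a curve and its conjugate is a known obstruction to
K\"ahler metrics on twistor spaces. It is used in this way by Fino, Grantcharov
and Pipitone Federico \cite[Theorem~4.1]{FGP26}, who attribute the idea to
Verbitsky. Testing a null-homologous curve against a divisor is the classical
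way to see that Hironaka's Moishezon threefold is not a scheme
\cite[Appendix~B, Example~3.4.2]{Har77}. Our proof combines these two ideas and
lets the curve move, which is essential (Remark~\ref{rem:sharp}). For
\emph{compact} hyperk\"ahler manifolds, Verbitsky \cite{Ver14} proved that the
twistor space has algebraic dimension one; see \cite{Gor24,Pip24} for related
results on compact hypercomplex manifolds.

\section{Meromorphic functions and compact curves}\label{sec:curves}

The twistor space $Z=\TW(M)$ is the smooth manifold $M\times\PP^1$ with a
complex structure for which the projection $\lambda:Z\to\PP^1$ is holomorphic
\cite[Section~3(F)]{HKLR87}. Apart from this, we use only that its fibers over
$0$ and $\infty$ are
\[
Z_0=(M,I),\qquad Z_\infty=(M,-I).
\]
To prove Theorem~\ref{thm:obstruction} we may replace $M$ by a component
meeting $M^\circ$. So we assume, here and in Section~\ref{sec:spaces}, that $M$
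is connected. Then $Z$ is connected, and $Z_0$ and $Z_\infty$ are irreducible
divisors.

\begin{lem}\label{lem:constant}
Let $f$ be a meromorphic function on $Z$ whose polar divisor does not contain
$Z_0$. There is a closed nowhere dense set $S(f)\subset M$ with the following
property. If $u:C\to M$ is a compact curve and $u(C)\not\subset S(f)$, then $f$
is holomorphic near $u(C)\times\{0\}$ and constant on that set.
\end{lem}

\begin{proof}
Let $D$ be the polar divisor of $f$, with the component $Z_\infty$ deleted if
it occurs. Let $s$ be the canonical section of $\OO(D)$. It does not vanish
identically on $Z_0$ or on $Z_\infty$, so the closed set
\[
S(f)=\{x\in M: s(x,0)=0\ \text{or}\ s(x,\infty)=0\}
\]
is nowhere dense.

Suppose that $u(C)\not\subset S(f)$. The maps $u_t:C\to Z$, $c\mapsto(u(c),t)$,
for $t\in\PP^1$, are homotopic to one another. Hence the complex line bundles
$u_t^*\OO(D)$ on $C$ all have the same degree $d$. Since $u_0$ is holomorphic,
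$u_0^*s$ is a nonzero holomorphic section, and it has $d$ zeros counted with
multiplicity. Thus $d\geq0$. The map $u_\infty$ is holomorphic on the conjugate
Riemann surface $\overline C$, which has the opposite orientation. So
$u_\infty^*s$ is a nonzero holomorphic section of a line bundle of degree $-d$
on $\overline C$, and $-d\geq0$.

Therefore $d=0$, and $u_0(C)$ is disjoint from $D$. It is also disjoint from
$Z_\infty$, so $f$ is holomorphic near $u_0(C)$. As $C$ is compact and
connected, $f\circ u_0$ is constant.
\end{proof}

Now let $F:Z\to Y^{\an}$ be as in Theorem~\ref{thm:obstruction}. Every point of
$Z$ has a connected open neighborhood $B$ on which
\begin{equation}\label{eq:chart}
F|_B=e^{\an}\circ\widetilde F,
\end{equation}
where $e:U\to Y$ is an affine chart and $\widetilde F:B\to U^{\an}$ is
holomorphic. For a scheme, $e$ is the inclusion of an affine open subset. For
an algebraic space, $e$ is \'etale, and the lift exists because $e^{\an}$ is a
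local isomorphism. The next lemma is the standard fact that rational functions
pull back to meromorphic ones; compare \cite[Section~2]{Hua26}.

\begin{lem}\label{lem:pullback}
Let $V\subset Y$ be an open subscheme such that $\Omega=F^{-1}(V^{\an})$ is
nonempty. Then $\Omega$ is dense in $Z$, and for each $y\in\OO(V)$ the function
$y\circ F$ extends meromorphically from $\Omega$ to $Z$.
\end{lem}

\begin{proof}
The complement of $\Omega$ is a proper analytic subset of the connected
manifold $Z$, so $\Omega$ is dense. It therefore suffices to extend $y\circ F$
over each $B$ as in \eqref{eq:chart}. Pick $z\in B\cap\Omega$ and a principal
open set $U_b\subset e^{-1}(V)$ containing $\widetilde F(z)$, where
$b\in\OO(U)$. On $U_b$ we can write $y\circ e=a/b^k$ with $a\in\OO(U)$. Since
$b\circ\widetilde F$ is nonzero at $z$, the quotient
$(a\circ\widetilde F)/(b\circ\widetilde F)^k$ is meromorphic on $B$, and it is
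the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction} for schemes]
Choose $x_0\in M^\circ$ and an affine open set $V\subset Y$ containing
$F(x_0,0)$. Let $y_1,\dots,y_N$ generate the $\C$-algebra $\OO(V)$. By
Lemma~\ref{lem:pullback}, the functions $f_j=y_j\circ F$ are meromorphic on
$Z$. They are holomorphic at $(x_0,0)$, so Lemma~\ref{lem:constant} applies to
them.

Choose $x\in M^\circ$ outside the nowhere dense set $\bigcup_jS(f_j)$, and so
close to $x_0$ that $F(x,0)\in V^{\an}$. Let $u:C\to M$ be a compact curve
through $x$. Every $f_j$ is constant on $u(C)\times\{0\}$, and the $y_j$
separate the points of $V^{\an}$. Hence $F$ is constant on
$(u(C)\times\{0\})\cap F^{-1}(V^{\an})$. This set is infinite, being the image
of a nonempty open subset of $C$ under the nonconstant holomorphic map $u_0$.
\end{proof}

\begin{rem}\label{rem:sharp}
One compact curve would not suffice. The Eguchi--Hanson space $T^*\PP^1$
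contains one, and its twistor space is a small resolution of an algebraic
threefold with two nodes \cite{Hit79}. Each node has a Zariski neighborhood of
the form $xy=(z-\lambda)(z+\lambda)$, where both small resolutions are
algebraic. This twistor space is therefore the analytification of a scheme.
\end{rem}

\section{The stable locus and the full space}\label{sec:moduli}

We recall the construction in \cite[Section~4]{Sim97}. For $\lambda\in\C$, a
\emph{$\lambda$-flat bundle} on $X$ is a holomorphic vector bundle $E$ with a
$\C$-linear operator $\nabla:E\to E\otimes K_X$ such that
$\nabla(fs)=f\nabla s+\lambda s\otimes df$. The case $\lambda=0$ is that of a
Higgs bundle. Put $\mathbf 1=(\OO_X,\lambda d)$. The points of the \emph{Hodge
moduli space} are the polystable $\lambda$-flat bundles of rank $n$ and degree
zero, for all $\lambda$, with determinant $\mathbf 1$ if $G=\SL(n,\C)$. For
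$\lambda\neq0$, the connection $\lambda^{-1}\nabla$ defines a local system. The
space $\TWD(X,G)$ is obtained by gluing the analytified Hodge moduli spaces of
$X$ and $\overline X$: a point over $\lambda\neq0$ is identified with the point
over $\lambda^{-1}$ that has the same local system.

Let $M$ now be the moduli space of stable $G$-Higgs bundles of degree zero,
that is, the fiber of $\TWD(X,G)^s$ over $0$. We use two classical results.

\smallskip
\noindent\textbf{(A) The twistor description} (Hitchin, Deligne; see
\cite[Section~3 and Theorem~4.2]{Sim97}). \emph{If $g\geq2$, or if $g=n=1$,
then $M$ is a hyperk\"ahler manifold whose complex structure $I$ is that of the
Higgs moduli space, and $\TWD(X,G)^s$ is biholomorphic to $\TW(M)$.}

\smallskip
Simpson states this for the smooth locus with $G=\GL(n,\C)$. Each line
$\{x\}\times\PP^1$ corresponds to the family of $\lambda$-flat bundles defined
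by one harmonic bundle. Stability and triviality of the determinant each hold
everywhere or nowhere on such a family, so the isomorphism restricts to the
form above. The same form is recalled in \cite{Hua26}.

\smallskip
\noindent\textbf{(B) The Hitchin fibration} (\cite[Section~5.1]{Hit87b},
\cite[Section~3]{BNR89}). \emph{Let $g\geq2$ and $n\geq2$. Consider the
morphism
\[
h:M\longrightarrow\mathcal A=\bigoplus_iH^0(X,K_X^{\otimes i})
\]
given by the characteristic polynomial of the Higgs field, where
$1\leq i\leq n$ for $\GL(n,\C)$ and $2\leq i\leq n$ for $\SL(n,\C)$. Over a
nonempty Zariski open set $\mathcal A^\circ\subset\mathcal A$, the spectral
curve is smooth and connected, and the fiber of $h$ is isomorphic to its
Jacobian, respectively to its Prym variety over $X$. These abelian varieties
have dimensions $n^2(g-1)+1$ and $(n^2-1)(g-1)$.}

\smallskip
No points of these fibers are lost by requiring stability: a nonzero proper
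invariant subbundle would give a factor of the characteristic polynomial,
whereas the spectral curve is integral.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be as in Theorem~\ref{thm:obstruction}. We show that no holomorphic map
$T\to Y^{\an}$ has finite fibers.

Suppose first that $g\geq2$ or $n=1$. If $n=1$, put
$M^\circ=M=\mathrm{Jac}(X)\times H^0(X,K_X)$. Otherwise put
$M^\circ=h^{-1}(\mathcal A^\circ)$, as in (B). In both cases $M^\circ$ is a
nonempty open set which is a union of abelian varieties of positive dimension.
Taking hyperplane sections of these and normalizing, we find a compact curve
through every point of $M^\circ$. By (A) and Theorem~\ref{thm:obstruction},
every holomorphic map $\TWD(X,G)^s\to Y^{\an}$ has an infinite fiber. By
restriction, so does every holomorphic map $\TWD(X,G)\to Y^{\an}$.

There remains the full space for $g=1$ and $n\geq2$. Following \cite{Hua26},
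consider
\[
\iota:\TWD(X,\GL(1,\C))\longrightarrow\TWD(X,G),\qquad
L\longmapsto L\oplus L^*\oplus\mathbf 1^{\oplus(n-2)}.
\]
The formula makes sense in algebraic families, so it defines morphisms of Hodge
moduli spaces for $X$ and for $\overline X$. They glue to a holomorphic map,
because passing to local systems respects sums and duals. A polystable object
determines its stable summands, so the fiber of $\iota$ through $L$ is
$\{L,L^*\}$. If a holomorphic map $\TWD(X,G)\to Y^{\an}$ had finite fibers, so
would its composite with $\iota$. This contradicts the case $n=1$.
\end{proof}

\section{Algebraic spaces}\label{sec:spaces}

For an algebraic space, the coordinates of $F$ in an \'etale chart need not
extend meromorphically to $Z$. They are nevertheless algebraic over the field
$\Mer(Z)$ of meromorphic functions, which is enough. Like \cite{Hua26}, we use
the fact that a quasi-separated algebraic space has a dense open subspace which
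is a scheme \cite[Tag~06NH]{Sta}. We return to the notation of
Section~\ref{sec:curves}.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction} for algebraic spaces]
Since $Z$ is reduced, we may replace $Y$ by the reduced Zariski closure of
$F(Z)$. Choose a nonempty affine open subscheme $V\subset Y$. It is reduced and
$F(Z)\cap V$ is Zariski dense in it, so Lemma~\ref{lem:pullback} gives an
injection $\OO(V)\hookrightarrow\Mer(Z)$. In particular $V$ is integral.

Choose $x_0\in M^\circ$ and a factorization \eqref{eq:chart} near $(x_0,0)$.
Let $y_1,\dots,y_N$ generate $\OO(U)$, and put
$\varphi_j=y_j\circ\widetilde F$. The morphism $e^{-1}(V)\to V$ is \'etale and
of finite type. Its generic fiber is therefore finite over $\C(V)$, and by
flatness a regular function on $e^{-1}(V)$ that vanishes on this fiber is zero.
Thus each $y_j$ satisfies, on $e^{-1}(V)$, a nonzero polynomial with
coefficients in $\OO(V)$. Since $F^{-1}(V^{\an})$ is dense, pulling back gives
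identities
\begin{equation}\label{eq:relation}
\sum_{k=0}^{m_j}f_{jk}\,\varphi_j^{\,k}=0\quad\text{on }B,
\qquad f_{jk}\in\Mer(Z),
\end{equation}
where for each $j$ the $f_{jk}$ are not all zero. The meromorphic function
$\lambda$ has a simple zero along $Z_0$. After multiplying each identity by an
integral power of $\lambda$, we may assume that
$\min_k\operatorname{ord}_{Z_0}f_{jk}=0$ for every $j$.

Choose $x\in M^\circ$ outside all the sets $S(f_{jk})$, such that $(x,0)\in B$
and, for every $j$, some $f_{jk}(x,0)$ is nonzero. This is possible because
only a nowhere dense subset of a neighborhood of $x_0$ is excluded. Let
$u:C\to M$ be a compact curve through $x$. By Lemma~\ref{lem:constant}, all the
$f_{jk}$ are constant on $u(C)\times\{0\}$. By \eqref{eq:relation}, the values
of $\varphi_j$ on the infinite set $(u(C)\times\{0\})\cap B$ are roots of the
nonzero polynomial $\sum_kf_{jk}(x,0)t^k$. So $\widetilde F$, and hence $F$,
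takes only finitely many values on this set, and $F$ has an infinite fiber.
\end{proof}

\end{document}
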